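\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ket}[1]{\lvert#1\rangle}
\newcommand{\bra}[1]{\langle#1\rvert}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Measurement-device-independent quantum cryptography with lasers at the single-repeater capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Measurement-device-independent quantum key distribution (mdiQKD) lets two users who own only modulated lasers obtain a secret key through an untrusted relay. Its known key rates, however, lie far below what the fibres allow. If each arm has transmittance $t\ll1$, the capacity is about $1.44t$ bits per channel use, while ideal phase-matching QKD gives $0.0714t$. Here, we close this gap at high loss by moving all quantum processing to the relay. With coherent states of mean photon number $N$, our protocol achieves $(1-o(1))\,tN\log_2(1+1/N)$ as $t\to0$, with composable security against general attacks. To leading order, this is optimal at every $N$, even among protocols with entangled sources and a trusted relay. For large $N$ it reaches the single-repeater capacity. We also prove that a relay restricted to single-photon interference cannot exceed half of this capacity at high loss, whatever the sources.
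\end{abstract}

\section{Introduction}
Quantum key distribution (QKD) provides two distant parties, Alice and Bob, with a key about which an eavesdropper, Eve, knows essentially nothing. In real systems, the detectors have proved to be the hardest components to protect. Measurement-device-independent QKD (mdiQKD)~\cite{LCQ,BP} hands them to a third party, Charles, who may be Eve herself. Alice and Bob need characterised sources, true random numbers, trusted classical processing and an authenticated channel. The review by Xu, Curty, Qi and Lo~\cite{XCQL} describes this approach, and envisages networks in which simple transmitters share one complex, untrusted server.

How much key is lost by keeping the users simple and the server untrusted? We show that, to leading order at high loss, the answer is none.

\subsection{The key rate and its limits}
Suppose that each user is joined to Charles by a pure-loss channel of transmittance $t$. In one channel use, each of them sends one optical mode. The decoy-state protocol in~\cite{LCQ,XCQL} needs two photons to arrive together, so its key rate $R$ per channel use is $O(t^2)$.

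To bound the rate of any protocol, one can regard Charles and Bob as a single trusted party, which leaves only Alice's channel. With unlimited quantum processing and public discussion, its secret key capacity is $-\log_2(1-t)$~\cite{PLOB}. Hence
\begin{equation}\label{eq:cap}
R\le-\log_2(1-t)\approx1.44\,t,
\end{equation}
which is the single-repeater capacity~\cite{Pir19}. If the mean photon number per mode is at most $N$, the capacity of that channel was recently shown to be $g(N)-g((1-t)N)$, where $g(x)=(x+1)\log_2(x+1)-x\log_2x$~\cite{Pir26,FMLG}. In that case,
\begin{equation}\label{eq:capN}
R\le tN\log_2(1+1/N)+O(t^2).
\end{equation}
Schemes with several intermediate stations, such as~\cite{Win26}, lie outside this setting.

\subsection{Routes to a higher key rate}
Three routes to a rate of order $t$ are known (see Table~\ref{tab}).

The first is single-photon interference, as in twin-field QKD~\cite{TF} and its phase-matching~\cite{PM,LL}, mode-pairing~\cite{MP}, photon-number~\cite{Erk} and Gaussian-modulated~\cite{CVTF} variants. With ideal devices and optimal intensity, phase matching gives $R\approx0.0714t$~\cite{LL}. We prove in Sec.~\ref{sec:half} that no choice of source or post-processing brings this route to capacity.

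The second lets Charles detect the arrival of photons without destroying them, and then pair them for a Bell state measurement (BSM)~\cite{Abr,Pan,ATM}. Here the key comes from single-photon emissions. Laser signals of intensity $\mu$ that occupy $d$ modes thus give at most $t\mu e^{-\mu}(\log_2d)/d<0.2t$.

The third is entanglement distillation on each arm, followed by entanglement swapping~\cite{Pir19,Win22}. It attains Eq.~(\ref{eq:cap}), but the users need entangled light and quantum processors.

In short, the first two routes allow simple users but miss the capacity, while the third reaches it with complex ones. Below we develop a fourth route. It uses lasers and classical processing at the users, keeps the trust assumptions of mdiQKD, and attains both Eq.~(\ref{eq:cap}) and Eq.~(\ref{eq:capN}) to leading order. The price is that an honest Charles needs a quantum processor.

\begin{table}
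\caption{Ideal key rates at high loss}\label{tab}
\centering
\begin{tabular}{l|c|c}
\hline\hline
Approach & Sources & $R/t$ as $t\to0$\\ \hline
Original mdiQKD & Lasers & $0$\\
Phase matching & Lasers & $0.0714$\\
Limit in Theorem~\ref{thm:half} & Any & $\le0.722$\\
Memory-assisted & Lasers & $<0.2$\\
Distillation & Entangled & $1.44$\\ \hline
This work, $N=1$ & Lasers & $1$\\
This work, $N\to\infty$ & Lasers & $1.44$\\
\hline\hline
\end{tabular}
\end{table}

\section{mdiQKD with fused photons}\label{sec:prot}
We begin with an informal picture. Alice sends long blocks of pulses with random amplitudes $z_r$. When one photon of a block reaches Charles, its state is proportional to $\sum_rz_r\ket r$. This state is far from secret, since the lost light lets Eve reproduce it with fidelity about $N/(N+1)$. Suppose, however, that Charles fuses $k$ such photons into a single system whose amplitudes are sums of products of theirs. Eve's fidelity then falls to about
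\begin{equation}
\lambda=\left(\frac N{N+1}\right)^k,
\end{equation}
which is low enough to hide a system of dimension almost $1/\lambda$. Alice can calculate the fused state, so she can tell Charles how to rotate it into a high-dimensional BB84 state. Each photon then contributes almost $\log_2(1+1/N)$ bits, and photons arrive at rate $tN$. The product is the bound in Eq.~(\ref{eq:capN}).

Both operations have precedents. Dunjko, Kashefi and Leverrier~\cite{DKL} fused photons from weak laser pulses to hide a qubit from a server. Their argument needs at least one single-photon emission, whereas our blocks contain many photons. Announcing a random rotation that takes a Gaussian vector to a chosen codeword is the idea behind multidimensional reconciliation~\cite{Lev}. The main difficulty here is that a dishonest Charles holds all the light, and can select a fusion outcome that he finds convenient. The users must test for this.

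Let $H_2$ be the binary entropy. Given $N>0$, choose $p\in(0,1/10]$, then $\sigma\in(0,1/400]$, and then $k$, such that
\begin{equation}\label{eq:par}
H_2(200\sigma)\le\frac{p^3}{32},\qquad D:=\left\lfloor\frac\sigma\lambda\right\rfloor\ge\frac5\sigma .
\end{equation}
The first condition implies $400\sigma\le p^3/32$, and the second holds for all large $k$. Sec.~\ref{sec:cert} provides an integer $m$ and a bounded real function $G$, which depend on $N,\sigma,k$ but not on $t$. Put
\begin{equation}
L=Dm,\qquad q=\frac{LtN}{(1+tN)^{L+1}}.
\end{equation}
For $x\in\Z_D$, let $\phi_{{\rm Z}x}=\ket x$ and $\phi_{{\rm X}x}=D^{-1/2}\sum_je^{2\pi ijx/D}\ket j$. Complex Gaussian variables are always centred and circularly symmetric, and their variance is $\E|z|^2$. The protocol has $n$ rounds and runs as follows.

{\it Step 1:} Each user sends $\lceil(1+p)nk/q\rceil$ blocks of $L$ modes, indexed by $r\in\Z_D\times\Z_m$. Each mode is in a coherent state $\ket{\sqrt Nz}$, with independent complex Gaussian $z$ of variance one.

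{\it Step 2:} An honest Charles makes a non-demolition measurement of the total photon number of each block. He keeps the one-photon blocks, and takes those of each user in groups of $k$. If $r_1,\dots,r_k$ denote the positions of the photons in a group, he measures only the differences $d_s=r_s-r_1$. One register $r_1=(j,l)$ remains, and he measures $l$ in the Fourier basis, with outcome $\nu$. This leaves a $D$-dimensional system with unnormalised amplitudes
\begin{equation}\label{eq:psi}
\psi_j=\frac1{\sqrt m}\sum_{l\in\Z_m}e^{-2\pi i\nu l/m}\prod_{s=1}^kz_{s,(j,l)+d_s}.
\end{equation}
Honest or not, he must announce $n$ disjoint groups for each user, together with their values of $d_s$ and $\nu$. Otherwise the users abort. Round $i$ consists of the $i$th group of each user.

By permuting the $kL$ amplitudes of a group and absorbing the known phases, each user brings Eq.~(\ref{eq:psi}) to the form with $d_s=0$ and $\nu=0$. From now on, $z\in\C^{kL}$ denotes these relabelled amplitudes.

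{\it Step 3:} Alice now publicly marks each round, independently with probability $p$, as a test round. In these rounds both users disclose $G(z)$. They abort if the sum of all disclosed values exceeds $160\sigma pn$.

{\it Step 4:} The other rounds are signal rounds. In each of them, each user adds independent complex Gaussian noise of variance $\sigma$ to every $\psi_j$, obtaining $w\in\C^D$, and sets $\hat w=w/|w|$. The user secretly picks a uniform $x\in\Z_D$ and a basis $b$, with probabilities $p_{\rm X}=p$ and $p_{\rm Z}=1-p$. The user then announces a unitary $U$, drawn uniformly among those with $U\hat w=\phi_{bx}$.

{\it Step 5:} An honest Charles applies the two unitaries and performs a BSM. That is, he measures the difference of the Z values and the sum of the X values modulo $D$, which commute. He must announce both results in every signal round, or the users abort.

{\it Step 6:} The users disclose their bases, and also $x$ when both chose X. They abort if more than $p^3n/4$ of these rounds contradict the announced sum, or if both chose Z in fewer than $n_{\rm Z}=\lceil(1-4p)n\rceil$ rounds. Their values of $x$ in the first $n_{\rm Z}$ such rounds are the raw keys, and Bob shifts his by the announced differences.

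{\it Step 7:} Alice sends a two-universal hash of her raw key with $\lceil pn\log_2D\rceil+2n$ bits. Bob adopts a string with this hash that differs from his in at most $pn$ places, and aborts if there is none. With a second two-universal hash they extract
\begin{equation}\label{eq:len}
\ell=\lfloor n[(1-6p)\log_2D-5]\rfloor
\end{equation}
bits.

We use the composable definition of security~\cite{Ren}. A protocol is $\varepsilon$-secure if two terms add up to at most $\varepsilon$. The first is the probability that it outputs unequal keys. The second is the trace distance of Alice's key from a uniform key independent of Eve, weighted by the probability of not aborting.

\begin{theorem}\label{thm:main}
(a) For any attack on the channels and the relay, the protocol is $\varepsilon$-secure with $\varepsilon=2\sqrt{\varepsilon_{\rm ph}}+2^{1-n}$, where
\begin{equation}\label{eq:eph}
\varepsilon_{\rm ph}=2e^{-800\sigma^2n/\beta^2}+2e^{-p^3n/32}
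\end{equation}
and $\beta=1+2\|G\|_\infty/p$.

(b) With pure-loss arms, an honest Charles and any sufficiently small $t>0$, the probability of aborting is exponentially small in $n$.

(c) For every $N>0$ and $\delta>0$, the parameters can be chosen so that, for all sufficiently small $t$, the key rate for $n\to\infty$ satisfies
\begin{equation}\label{eq:main}
R\ge(1-\delta)\,tN\log_2(1+1/N).
\end{equation}
\end{theorem}

Part (c) follows on dividing $\ell$ by the number of modes sent by one user:
\begin{equation}
R=\frac{tN}{(1+tN)^{L+1}}\cdot\frac{(1-6p)\log_2D-5}{(1+p)k}.
\end{equation}
The first factor is the rate of useful photons, and the second is the key per photon. At fixed $p$ and $\sigma$, we have $k^{-1}\log_2D\to\log_2(1+1/N)$ as $k\to\infty$. It is therefore enough to take $p$ small, then $k$ large, and finally $t$ small.

By Eq.~(\ref{eq:capN}), the coefficient in Eq.~(\ref{eq:main}) cannot be improved. Also, $N\log_2(1+1/N)\to\log_2e$ for large $N$. Thus \emph{the ratio of the best rate of laser-based mdiQKD to the single-repeater capacity tends to one as $t\to0$}. The next two sections prove parts (a) and (b).

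\section{Certifying the fused states}\label{sec:cert}
This section concerns a single group of one user, say Alice.

\subsection{Entanglement-based description of the source}
Let $\gamma$ be the complex Gaussian distribution of variance one, and let $\mathcal X=L^2(\C,\gamma)$. Alice can postpone her choice of $z$. She prepares the joint state $\omega$ of a register $\mathcal X$ and an optical mode whose wavefunction is $z\mapsto\ket{\sqrt Nz}$, and measures $z$ later. In the Fock basis,
\begin{align}
\omega&=\sum_{a\ge0}\sqrt{\frac{N^a}{(N+1)^{a+1}}}\;u_a\otimes\ket a,\\
u_a(z)&=\sqrt{\frac{(N+1)^{a+1}}{a!}}\;z^ae^{-N|z|^2/2}.
\end{align}
The $u_a$ are orthonormal, and span a closed subspace $\mathcal B\subset\mathcal X$. Since Eve has no access to the registers, each of them stays in $\mathcal B$, also when we condition on her announcements. The relabelling in Step 2 preserves $\mathcal B^{\otimes kL}$.

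Consider the $k$ modes in one product of Eq.~(\ref{eq:psi}). Write $\Omega=\omega^{\otimes k}$, let $\xi$ be multiplication by $z_1\cdots z_k$, let $P$ project onto $\mathcal B^{\otimes k}$, and put $Q=1-P$. Define
\begin{equation}
e_1=\xi\Omega,\qquad e_2=P\bar\xi\Omega,\qquad e_3=Q\bar\xi\Omega .
\end{equation}
We have $zu_a=\sqrt{(a+1)/(N+1)}\,u_{a+1}$, so the projection of $\bar zu_a$ onto $\mathcal B$ is $\sqrt{a/(N+1)}\,u_{a-1}$. As the mean of $a$ is $N$, it follows that $Pe_1=e_1$ and
\begin{equation}\label{eq:gram}
\|e_1\|^2=1,\qquad\|e_2\|^2=\lambda,\qquad\|e_3\|^2=1-\lambda .
\end{equation}
The three vectors are mutually orthogonal, since $\langle e_1,e_2\rangle=\E\bar\xi^2=0$.

\subsection{What the lost light reveals}
Take one coordinate $\psi_j=m^{-1/2}\sum_l\xi_l$, and let $\varphi_s(w)=(\pi s)^{-1/2}e^{-|w|^2/(2s)}$. If Alice records its noisy value $w\in\C$ in a quantum register, the joint state is $w\mapsto\varphi_\sigma(w-\psi_j)\Omega^{\otimes m}$. We show that she can almost disentangle this register by acting on her own systems.

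\begin{lemma}\label{lem:dec}
Let $\lambda\le\sigma$. There are an integer $m\ge2^k$, a unit vector $\chi$, and a continuous family of unitaries $W(w)$ on $\mathcal X^{\otimes km}$, such that
\begin{equation}\label{eq:dec}
\int\! d^2w\,\varphi_{1+\sigma}(w)\big\langle\chi,W(w)\varphi_\sigma(w-\psi_j)\Omega^{\otimes m}\big\rangle\ge1-\lambda .
\end{equation}
\end{lemma}

\begin{proof}
Let $P_K$ project onto the span of the vectors $u_{a_1}\otimes\dots\otimes u_{a_k}$ with all $a_s\le K$. The operator $A_K=(P_K-Q)\bar\xi P_K$ is bounded and has mean zero in $\Omega$. The weights in $\omega$ decay geometrically, so $\|\xi(1-P_K)\Omega\|\to0$. Hence $A_K^\dagger\Omega\to e_1$ and $A_K\Omega\to e_2-e_3$ as $K\to\infty$. For $v,y\in\C$, define the anti-Hermitian operators
\[
S(v)=\bar vA_K^\dagger-vA_K,\qquad T(y)=\bar y\xi-y\bar\xi .
\]
They satisfy
\begin{equation}\label{eq:ST}
\begin{aligned}
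S(v)\Omega&\to\bar ve_1+v(e_3-e_2),\\
T(y)\Omega&=\bar ye_1-y(e_2+e_3).
\end{aligned}
\end{equation}
Set $\theta=1/[2(1+\sigma)]$, $v=\theta w$ and $W(w)=(e^{-S(v)/\sqrt m})^{\otimes m}$. Let $\chi$ be the normalisation of $\varphi_\sigma(\psi_j)\Omega^{\otimes m}$. The integral in Eq.~(\ref{eq:dec}) is then $J(0)^{-1/2}\int\varphi_{1+\sigma}J\,d^2w$, where
\[
J(w)=\big\langle\varphi_\sigma(\psi_j)W(w)\varphi_\sigma(w-\psi_j)\big\rangle_{\Omega^{\otimes m}}.
\]
For complex Gaussian $y$ of variance $1/(2\sigma)$, one has $\varphi_\sigma(x)=(\pi\sigma)^{-1/2}\E\,e^{\bar yx-y\bar x}$. With an independent copy $y'$, this gives
\[
J(w)=\frac1{\pi\sigma}\E\Big[e^{y\bar w-\bar yw}\big\langle e^{\frac{T(y')}{\sqrt m}}e^{-\frac{S(v)}{\sqrt m}}e^{\frac{T(y)}{\sqrt m}}\big\rangle_\Omega^m\Big].
\]
We now argue as in the quantum central limit theorem~\cite{GVV}. Put $(O_1,O_2,O_3)=(T(y'),-S(v),T(y))$. The function $\tau\mapsto\langle e^{\tau O_1}e^{\tau O_2}e^{\tau O_3}\rangle_\Omega$ is smooth, because $S(v)$ is bounded and $\xi$ has finite moments. The $O_r$ have mean zero. By Taylor's theorem, the $m$th power above therefore tends to $e^\Phi$ as $m\to\infty$, with
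\[
\Phi=-\tfrac12\sum_r\|O_r\Omega\|^2-\sum_{r<s}\langle O_r\Omega,O_s\Omega\rangle .
\]
By Eqs.~(\ref{eq:gram}) and (\ref{eq:ST}), as $K\to\infty$ the exponent $\Phi$ tends to
\[
-|y+y'|^2-|v|^2+\bar vy'+v\bar y-(1-2\lambda)(v\bar y'+\bar vy).
\]
The $m$th power has modulus at most one. So both limits, first in $m$ and then in $K$, pass through the average over $y,y'$ and the integral against $\varphi_{1+\sigma}$.

The variables $y\pm y'$ are independent, with variance $1/\sigma$. For such a variable $\zeta$,
\[
\E\,e^{-s|\zeta|^2+\alpha\bar\zeta+\alpha'\zeta}=\frac\sigma{\sigma+s}\,e^{\alpha\alpha'/(\sigma+s)}.
\]
For $\zeta=y+y'$ we have $s=1$ and $\alpha\alpha'=(\lambda^2\theta^2-\frac14)|w|^2$. For $\zeta=y-y'$ we have $s=0$ and $\alpha\alpha'=-[(1-\lambda)\theta-\frac12]^2|w|^2$. The limit of $J(w)$ is thus $(2\theta/\pi)e^{-h|w|^2}$, where
\begin{align*}
h&=\theta^2+\frac{\frac14-\lambda^2\theta^2}{1+\sigma}+\frac{[(1-\lambda)\theta-\frac12]^2}\sigma\\
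&=\theta+\theta^2\Big[2\lambda+\frac{\lambda^2}{\sigma(1+\sigma)}\Big]\le\theta\Big(1+\frac{3\lambda}2\Big).
\end{align*}
The integral in Eq.~(\ref{eq:dec}) tends to
\[
\frac{2\theta}{\theta+h}\ge\frac1{1+3\lambda/4}>1-\lambda .
\]
Choose $K$ and then $m$ large enough, and absorb the phase of the integral into $\chi$.
\end{proof}

This fixes $m$. The $D$ coordinates of $\psi$ involve disjoint modes. For $w\in\C^D$, we write $\varphi_s(w)$ and $W(w)$ for the products over the coordinates.

\subsection{A quantum coin for the basis choice}
We next carry out Step 4 coherently, with the basis stored in a qubit. This adapts the quantum coin of~\cite{GLLP}. First, Alice applies the isometry
\[
V_1:\ f\mapsto\big[w\mapsto W(w)\varphi_\sigma(w-\psi)f\big]
\]
to $\mathcal X^{\otimes kL}$. She splits the new register into a radial part and an angular part $\hat w$. To the angular part she applies
\[
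V_2:\ f\mapsto\Big[U\mapsto\sum_{b,x}\sqrt{\frac{p_b}D}\,f(U^\dagger\phi_{bx})\ket b\ket{\bar\phi_{bx}}\Big].
\]
The sphere and the unitary group carry their invariant probability measures. Since $U^\dagger\phi_{bx}$ is then uniform on the sphere, $V_2$ is an isometry. Its outputs are a register for $U$, a \emph{coin} $\ket b$ and a \emph{key qudit}.

Suppose Alice measures $U$, then the coin, and then the key qudit in the basis $\{\bar\phi_{bx}\}_x$. This is exactly Step 4. Indeed, $W(w)$ cancels in the measurement operators for $w$, which are multiplication by $\varphi_\sigma(w-\psi)^2$. Also, if $\hat w$ has density $\varrho$, both procedures give $(U,b,x)$ the density $p_b\varrho(U^\dagger\phi_{bx})/D$. The two procedures thus have the same measurement operators on $\mathcal X^{\otimes kL}$, and give the same joint state of their outcomes and all outside systems.

Call the coin state $\ket c=\sum_b\sqrt{p_b}\ket b$ \emph{balanced}. With $V=V_2V_1$, the probability of finding the coin orthogonal to $\ket c$ is the expectation of
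\begin{equation}
\Delta=V^\dagger(1-\ket c\bra c)V .
\end{equation}
We evaluate it in the unit vector
\begin{equation}
\Psi=D^{-1/2}\sum_j\psi_j\,\Omega^{\otimes L}\otimes\ket j ,
\end{equation}
which describes an honest run for $t\to0$. The last factor is Charles's system, and Alice's registers lie in $\mathcal B^{\otimes kL}$.

\begin{lemma}\label{lem:coin}
$\langle\Delta\rangle_\Psi\le20\sigma$.
\end{lemma}

\begin{proof}
We have $\sum_x(U^\dagger\phi_{bx})_j\ket{\bar\phi_{bx}}=\bar U\ket j$ for either basis. So $V_2$ maps each linear function $\hat w\mapsto\hat w_j$ to a state with a balanced coin. Since $\varphi_{1+\sigma}$ is radial, the same holds for
\[
\Theta(w)=\sum_j\hat w_j\,\varphi_{1+\sigma}(w)\,\chi^{\otimes D}\otimes\ket j .
\]
Hence $\langle\Delta\rangle_\Psi\le\|V_1\Psi-\Theta\|^2$. We compare both vectors with
\[
\Theta'(w)=\sum_j\hat w_j\,W(w)\varphi_\sigma(w-\psi)\Omega^{\otimes L}\otimes\ket j .
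\]
Lemma~\ref{lem:dec} gives $\langle\Theta,\Theta'\rangle\ge(1-\lambda)^D\ge1-\sigma$, so $\|\Theta-\Theta'\|\le\sqrt{2\sigma}$.

Next, $\|V_1\Psi-\Theta'\|^2=\E|\psi/\sqrt D-\hat w|^2$, where $z$ has its original Gaussian distribution. Pointwise,
\[
\Big|\frac\psi{\sqrt D}-\hat w\Big|\le\frac{|\psi-w|}{\sqrt D}+\Big|\frac{|w|^2}D-1\Big| .
\]
The $|w_j|^2$ are independent, with mean $1+\sigma$. Since $\E|\psi_j|^4=2+(2^k-2)/m$, their variance is $(1+\sigma)^2+(2^k-2)/m\le5$. Therefore
\[
\|V_1\Psi-\Theta'\|\le\sqrt\sigma+\sigma+\sqrt{5/D}\le3\sqrt\sigma .
\]
The claim follows from $(3+\sqrt2)^2<20$.
\end{proof}

\subsection{Estimation without decoy states}
Alice cannot measure $\Delta$, but she can bound it using her classical data. Bounded test functions play a related role in~\cite{MMSK,CVTF}, and the density argument below is standard for Toeplitz operators~\cite{BC}.

\begin{lemma}\label{lem:test}
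There is a bounded function $G:\C^{kL}\to\mathbb R$ such that $\langle G\rangle_\Psi\le60\sigma$, and $\langle\Delta\rangle\le\langle G\rangle$ in every state supported on $\mathcal B^{\otimes kL}$.
\end{lemma}

\begin{proof}
Compress all operators to $\mathcal B^{\otimes kL}$. Multiplication by a bounded real function $G_0$ of compact support then becomes a trace-class operator $[G_0]$. These operators are norm-dense among the compact Hermitian operators. Otherwise, the Hahn--Banach theorem would give a Hermitian trace-class $\tau\ne0$ with ${\rm Tr}(\tau[G_0])=0$ for all $G_0$. Then $\sum_{a,a'}\tau_{aa'}u_a(z)\overline{u_{a'}(z)}=0$ for all $z$, where $a,a'$ are multi-indices. Up to a Gaussian factor, this is a convergent power series in $z$ and $\bar z$. Its coefficients must vanish, which contradicts $\tau\ne0$.

For any finite-rank projector $\Pi$, the bounds $0\le\Delta\le1$ give
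\[
\Delta\le2\Pi\Delta\Pi+2(1-\Pi)=:2+F,
\]
where $F$ has finite rank. As $\Pi$ increases to the identity, $\langle2+F\rangle_\Psi\to2\langle\Delta\rangle_\Psi\le40\sigma$. Fix $\Pi$ with $\langle2+F\rangle_\Psi\le50\sigma$, and then $G_0$ with $\|[G_0]-F\|\le5\sigma$. The function $G=2+5\sigma+G_0$ has both properties.
\end{proof}

\section{Finite-key analysis}
\subsection{An arbitrary relay}
We prove Theorem~\ref{thm:main}(a) in the entanglement-based picture. In signal rounds, each user applies $V$ and announces the measured $U$. The coins and key qudits are not measured until Step 6. We let Eve hold a purification of all systems.

\subsubsection{Few coins are unbalanced}
Fix Eve's announcements in Step 2. Imagine that the rounds are then processed one by one, and that in each signal round we measure whether the two coins are in $\ket c\ket c$. Let $I_i=1$ if they are not, and $I_i=0$ if they are. Define $Y_i=I_i$ in a signal round and $Y_i=-[G(z_A)+G(z_B)]/p$ in a test round.

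Conditioned on the earlier rounds, both groups of round $i$ are still supported on $\mathcal B^{\otimes kL}$, and the choice to test is independent of their state. Lemma~\ref{lem:test} gives
\[
\E[Y_i\mid\text{past}]\le(1-p)\langle\Delta_A+\Delta_B\rangle-\langle G_A+G_B\rangle\le0 .
\]
Also $|Y_i|\le\beta$. If Step 3 is passed and $\sum_iI_i>200\sigma n$, then $\sum_iY_i>40\sigma n$. By Azuma's inequality, this has probability at most $\varepsilon_1=e^{-800\sigma^2n/\beta^2}$.

Now omit this imaginary measurement. For each public record that passes Step 3, write the state after Step 4 as $\Gamma_0+\Gamma_1$, where $\Gamma_0$ is its projection onto $\sum_iI_i\le200\sigma n$. The total weight of $\Gamma_1$ over these records is at most $\varepsilon_1$.

\subsubsection{Few phase errors occur}
After Step 5, suppose that \emph{all} key qudits are measured in the basis $\{\bar\phi_{{\rm X}x}\}$. Let $\mathcal S$ be the set of signal rounds that contradict the announced sum. The coins are measured last. The errors counted in Step 6 are then the rounds in $\mathcal S$ where both coins show X.

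Neither Eve's action in Step 5 nor the measurement of the key qudits touches the coins. So every branch that arises from $\Gamma_0$ is a sum of at most $2^{nH_2(200\sigma)}$ orthogonal vectors. In each of them, the coins are balanced outside a fixed set of at most $200\sigma n\le pn/2$ rounds.

If $|\mathcal S|>pn$, each such vector has balanced coins in at least $pn/2$ rounds of $\mathcal S$. These rounds show XX independently with probability $p^2$. By the Chernoff bound, the probability of counting at most $p^3n/4$ errors is at most $e^{-p^3n/16}$. By the Cauchy--Schwarz inequality, passing to the sum multiplies this bound by at most the number of terms, as in~\cite{BF}. Eq.~(\ref{eq:par}) bounds the result by $\varepsilon_2=e^{-p^3n/32}$. Including $\Gamma_1$, we obtain
\begin{equation}\label{eq:phase}
\Pr[\text{Step 7 is reached},\ |\mathcal S|>pn]\le2\varepsilon_1+2\varepsilon_2=\varepsilon_{\rm ph}.
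\end{equation}

\subsubsection{Correctness and secrecy}
At most $\mathcal V=2^nD^{pn}$ strings differ from a given raw key in at most $pn$ places. Bob's candidates are fixed before the hash in Step 7 is chosen. A wrong one therefore matches with probability at most $\mathcal VD^{-pn}2^{-2n}=2^{-n}$.

Consider the subnormalised state in which the checks up to Step 6 are passed and the $n_{\rm Z}$ pairs of raw-key qudits are not yet measured. Project it onto the subspace with at most $pn$ X-basis errors in these pairs. By Eq.~(\ref{eq:phase}), this moves it by at most $\sqrt{\varepsilon_{\rm ph}}$ in trace distance.

To bound Eve's knowledge of Alice's raw key in the projected state, we may measure Bob's qudits in the X basis, and give Eve the result and every system except Alice's raw-key qudits. Each branch then has the form $\sum_u\ket u\ket{f_u}$, where $u$ runs over at most $\mathcal V$ X-basis strings. Any Z-basis outcome leaves Eve with an operator bounded by $\mathcal VD^{-n_{\rm Z}}\sum_u\ket{f_u}\bra{f_u}$. Her guessing probability is thus at most $\mathcal VD^{-n_{\rm Z}}$. Each bit of the first hash at most doubles it, and discarding the runs in which Bob aborts can only reduce it. Hence
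\[
p_{\rm guess}\le2^{3n+1}D^{-(1-6p)n}.
\]
The leftover hash lemma~\cite{Ren,BFS} states that two-universal hashing to $\ell$ bits gives a key within trace distance $\frac12\sqrt{2^\ell p_{\rm guess}}$ of an ideal one. It holds also for subnormalised states and infinite-dimensional side information. By Eq.~(\ref{eq:len}), this distance is at most $2^{-n}$. Undoing the projection in both the real and the ideal state adds at most $2\sqrt{\varepsilon_{\rm ph}}$. This proves part (a). \hfill$\square$

\subsection{An honest relay}\label{sec:honest}
The one-photon component of a received block is $\sqrt{tN}e^{-tN|z|^2/2}\sum_rz_r\ket r$. Its squared norm has mean $q$. The expected number of one-photon blocks is thus at least $(1+p)nk$, and Step 2 fails with exponentially small probability.

Given the announcements in Step 2, the groups are independent. In each group, $z$ has density proportional to $e^{-tN|z|^2}|\psi|^2$ with respect to $\gamma^{\otimes kL}$, and Charles holds the state $\psi/|\psi|$. As $t\to0$, this distribution converges in total variation to the one with density $|\psi|^2/D$, which is the distribution of $z$ in $\Psi$.

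In this limit, the mean of $G$ is at most $60\sigma$. Moreover, if Charles's rotated system were measured in the basis $b$, it would give a value other than $x$ with probability
\[
\frac1D\E\big[|\psi|^2-|\langle\hat w,\psi\rangle|^2\big]\le\frac1D\E|\psi-w|^2=\sigma .
\]
Here $\E$ again refers to the original Gaussian distribution, and the expression in brackets is the squared distance from $\psi$ to the line $\C w$.

Both quantities are means of bounded functions. For small $t$, the mean of $G$ is therefore at most $70\sigma$, and a round with equal bases is in error with probability at most $3\sigma<p/4$. The sum in Step 3 then has mean at most $140\sigma pn$. The numbers of X and Z errors have means at most $3\sigma p^2n$ and $3\sigma n$. The number of signal rounds in which both users choose Z has mean $(1-p)^3n\ge(1-3p)n$.

Each mean is on the accepting side of its threshold by a constant times $n$. Hoeffding's inequality proves part (b), which completes the proof of Theorem~\ref{thm:main}. \hfill$\square$

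\section{Further theoretical developments}
\subsection{A limit on single-photon interference}\label{sec:half}
Could better sources achieve the same rate with the simpler relay of twin-field QKD? Consider the ideal form of that relay. In each channel use, it combines the two modes on a 50:50 beam-splitter and counts photons. It announces the total count and, if this is one, the output port.

\begin{theorem}\label{thm:half}
With this relay and pure-loss arms, every mdiQKD protocol satisfies
\begin{equation}
R\le\log_2\frac{1-t/2}{1-t}=\frac t2\log_2e+O(t^2),
\end{equation}
even if the users have arbitrary sources, quantum memories and two-way public communication.
\end{theorem}

\begin{proof}
We dominate the measurement by a separable one, following the max-relative entropy method~\cite{CMH,DBWH}. Let $a_A,a_B$ be the emitted modes and $\hat n$ their total photon number. Put $a_\pm=(a_A\pm a_B)/\sqrt2$, and let $\Pi_\pm$ project onto the vacuum of mode $a_\pm$. Including the loss, the two one-photon outcomes have measurement operators
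\[
E_\pm=t(1-t)^{\hat n-1}a_\pm^\dagger a_\pm .
\]
All other measurement operators are functions of $\hat n$, and hence separable.

Let $y$ be complex Gaussian of variance two, and put $X_y=i(\bar ya_\pm-ya_\pm^\dagger)$. Then $\E X_y^2=4a_\pm^\dagger a_\pm+2$. The expansion of the vacuum in displacement operators gives $\E\cos X_y=\Pi_\pm/2$. Therefore
\[
a_\pm^\dagger a_\pm+\tfrac14\Pi_\pm=\tfrac12\E\big[\tfrac12X_y^2-1+\cos X_y\big].
\]
The function $x^2/2-1+\cos x$ is nonnegative, and $X_y$ is the sum of a quadrature of $a_A$ and one of $a_B$. The right-hand side is thus a positive mixture of products of local spectral projections. Applying the product operator $(1-t)^{\hat n/2}$ on both sides shows that
\[
E'_\pm=E_\pm+\tfrac14t(1-t)^{\hat n-1}\Pi_\pm
\]
is separable.

Replace $E_\pm$ by $E'_\pm$ in the relay. The new map exceeds the old one by a completely positive map. It preserves separability, and multiplies the trace by at most $\Lambda=1+t/[2(1-t)]$. After $M$ channel uses, interleaved with any local operations and public discussion, the users' state therefore obeys $\rho\le\Lambda^M\rho_{\rm sep}$ for some separable state $\rho_{\rm sep}$.

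Eve may run the honest relay and keep the purification. If the users retain their discarded systems, an $\ell$-bit key with total error $\varepsilon$, including aborts, implies a privacy test that $\rho$ passes with probability at least $(1-\varepsilon)^2$. Every separable state passes this test with probability at most $2^{-\ell}$ (see~\cite{WTB} and~\cite[Sec.~5]{FMLG}). So $(1-\varepsilon)^2\le\Lambda^M2^{-\ell}$, which gives $R\le\log_2\Lambda$.
\end{proof}

For $N\ge1/2$ we have $N\ln(1+1/N)>1/2$. At high loss, the protocol of Sec.~\ref{sec:prot} then outperforms every possible protocol based on this relay.

\subsection{Imperfections}
Theorem~\ref{thm:main}(a) assumes nothing about the channels or the relay, so their imperfections affect only the honest run. If the arms are unequal, Charles can attenuate the better one. Eq.~(\ref{eq:main}) then holds with $t=\min(t_A,t_B)$, and so do Eqs.~(\ref{eq:cap}) and (\ref{eq:capN}). A phase common to a block changes only the global phase of Charles's state, so the two lasers need not be locked.

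The thresholds in Sec.~\ref{sec:honest} also have a fixed margin. Part (b) thus survives any noise that acts independently on the groups and changes the joint state of $z$ and Charles's system by a sufficiently small trace distance. In particular, $U$ can be announced with finite precision, which gives Eve no additional information.

\section{Outlook}
Our result determines a limit, and the protocol is far from present experiments. Charles needs non-demolition photon counting, storage and gates on high-dimensional systems. We have not optimised the constants, and Eq.~(\ref{eq:par}) already forces $D>10^7$. Lemmas~\ref{lem:dec} and~\ref{lem:test} establish the existence of $m$ and $G$ without bounding their size. We therefore give no numerical value for the loss or the block length at which the advantage appears. An explicit test function and a quantitative form of Lemma~\ref{lem:dec} would supply both.

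Two questions of principle also remain. One is the best rate of laser-based mdiQKD at a fixed, moderate loss. The other is how much memory Charles needs in order to pass the limit in Theorem~\ref{thm:half}.

At high loss, users who own only lasers and do not trust the server can obtain, to leading order, all the key that their fibres allow.

\begin{thebibliography}{99}
\bibitem{LCQ} H.-K. Lo, M. Curty, and B. Qi, \emph{Phys. Rev. Lett.} 108, 130503 (2012).
\bibitem{BP} S. L. Braunstein and S. Pirandola, \emph{Phys. Rev. Lett.} 108, 130502 (2012).
\bibitem{XCQL} F. Xu, M. Curty, B. Qi, and H.-K. Lo, ``Measurement-device-independent quantum cryptography,'' arXiv:1409.5157 (2014).
\bibitem{PLOB} S. Pirandola, R. Laurenza, C. Ottaviani, and L. Banchi, \emph{Nat. Commun.} 8, 15043 (2017).
\bibitem{Pir19} S. Pirandola, \emph{Commun. Phys.} 2, 51 (2019).
\bibitem{Pir26} S. Pirandola, ``Energy-constrained two-way capacities of pure-loss and quantum-limited amplifier channels,'' arXiv:2610.06832 (2026).
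\bibitem{FMLG} A. Falco, F. A. Mele, L. Lami, and V. Giovannetti, ``Energy-constrained two-way capacities of the pure-loss channel,'' arXiv:2610.12365 (2026).
\bibitem{Win26} M. S. Winnel \emph{et al.}, ``Beyond twin-field quantum key distribution with fast classical feedforward,'' arXiv:2604.16174 (2026).
\bibitem{TF} M. Lucamarini, Z. L. Yuan, J. F. Dynes, and A. J. Shields, \emph{Nature} 557, 400 (2018).
\bibitem{PM} X. Ma, P. Zeng, and H. Zhou, \emph{Phys. Rev. X} 8, 031043 (2018).
\bibitem{LL} J. Lin and N. L\"utkenhaus, \emph{Phys. Rev. A} 98, 042332 (2018).
\bibitem{MP} P. Zeng, H. Zhou, W. Wu, and X. Ma, \emph{Nat. Commun.} 13, 3903 (2022).
\bibitem{Erk} O. Erkilic \emph{et al.}, arXiv:2211.03445 (2022).
\bibitem{CVTF} S. Pirandola, ``CV-TF-QKD,'' arXiv:2611.14044 (2026).
\bibitem{Abr} S. Abruzzo, H. Kampermann, and D. Bru{\ss}, \emph{Phys. Rev. A} 89, 012301 (2014).
\bibitem{Pan} C. Panayi, M. Razavi, X. Ma, and N. L\"utkenhaus, \emph{New J. Phys.} 16, 043005 (2014).
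\bibitem{ATM} K. Azuma, K. Tamaki, and W. J. Munro, \emph{Nat. Commun.} 6, 10171 (2015).
\bibitem{Win22} M. S. Winnel, J. J. Guanzon, N. Hosseinidehaj, and T. C. Ralph, arXiv:2203.13924 (2022).
\bibitem{DKL} V. Dunjko, E. Kashefi, and A. Leverrier, \emph{Phys. Rev. Lett.} 108, 200502 (2012).
\bibitem{Lev} A. Leverrier, R. All\'eaume, J. Boutros, G. Z\'emor, and P. Grangier, \emph{Phys. Rev. A} 77, 042325 (2008).
\bibitem{Ren} R. Renner, Ph.D. thesis, ETH Zurich, arXiv:quant-ph/0512258 (2005).
\bibitem{GVV} D. Goderis, A. Verbeure, and P. Vets, \emph{Probab. Theory Relat. Fields} 82, 527 (1989).
\bibitem{GLLP} D. Gottesman, H.-K. Lo, N. L\"utkenhaus, and J. Preskill, \emph{Quantum Inf. Comput.} 4, 325 (2004).
\bibitem{MMSK} T. Matsuura, K. Maeda, T. Sasaki, and M. Koashi, \emph{Nat. Commun.} 12, 252 (2021).
\bibitem{BC} C. A. Berger and L. A. Coburn, \emph{Amer. J. Math.} 116, 563 (1994).
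\bibitem{BF} N. J. Bouman and S. Fehr, ``Sampling in a quantum population, and applications,'' in \emph{Proc. CRYPTO} (2010).
\bibitem{BFS} M. Berta, F. Furrer, and V. B. Scholz, \emph{J. Math. Phys.} 57, 015213 (2016).
\bibitem{CMH} M. Christandl and A. M\"uller-Hermes, \emph{Commun. Math. Phys.} 353, 821 (2017).
\bibitem{DBWH} S. Das, S. B\"auml, M. Winczewski, and K. Horodecki, \emph{Phys. Rev. X} 11, 041016 (2021).
\bibitem{WTB} M. M. Wilde, M. Tomamichel, and M. Berta, \emph{IEEE Trans. Inf. Theory} 63, 1792 (2017).
\end{thebibliography}
\end{document}
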